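\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\div{{\rm div}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{A short proof of dissipation enhancement for\\ $p$-Laplace equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Luo and Tang proved that transport noise enhances the dissipation of the $p$-Laplace equation on $\T^d$, in mean square and almost surely. We derive both theorems from one application of It\^o's formula to the fraction of energy in the low Fourier modes. The proof covers every $p>2$, every $L^2$ initial datum and every moment of the random constant, and the noise consists of finitely many time-independent vector fields.
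\end{abstract}

\textbf{Keywords:} $p$-Laplace equation, transport noise, enhanced dissipation, normalized solution

\textbf{MSC (2020):} 60H15, 60H50

\section{Introduction}

Let $d\geq2$, $p>2$ and $\T^d=\R^d/\Z^d$. This note deals with the decay of mean-zero solutions to
\begin{equation}\label{spde}
 du=\Delta_pu\,dt+\nabla u\circ dW,\qquad u(0)=u_0\in L^2(\T^d).
\end{equation}
Here $\Delta_pu=\div(|\nabla u|^{p-2}\nabla u)$, the random vector field $W(t,x)$ is Brownian in $t$ and divergence free in $x$, and $\circ$ denotes Stratonovich integration. The noise does not appear in the energy identity
\begin{equation}\label{energy}
 \|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u(s)\|_{L^p}^p\,ds=\|u_0\|_{L^2}^2 .
\end{equation}
Together with Poincar\'e's inequality, this identity gives
\begin{equation}\label{baseline}
 \|u(t)\|_{L^2}^{2-p}\geq\|u_0\|_{L^2}^{2-p}+(p-2)\mu t\qquad\text{with }\mu=(2\pi)^p .
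\end{equation}
The question is whether a suitable noise can make the coefficient $\mu$ as large as one wishes.

For linear diffusion, Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} characterized the steady incompressible flows that enhance relaxation. Quantitative bounds in terms of mixing rates are given in \cite{FI}, and a characterization for transport noise in \cite{CZHV}. Galeati \cite{Gal} showed that transport noise spread over many Fourier modes acts, in a scaling limit, as an additional Laplacian. Flandoli, Galeati and Luo \cite{FGLa,FGLb} made this quantitative, and in \cite{FGLb} they used the mild formulation to prove enhanced dissipation for the heat equation. Luo, Tang and Zhao \cite{LTZ} later treated that linear problem through the closed equations for the mean energy spectrum.

For $p>2$, deterministic mixing flows were studied by Feng, Hu and Xu \cite{FHX}, and the question above was answered by Dong, Luo and Tang \cite{DLT}. To get an averaged estimate, they write \eqref{spde} in mild form, distinguish time intervals of large and small dissipation, bound a nonlinear and a stochastic convolution, and iterate. To get a pathwise estimate, they change the noise on each unit time interval and combine a second induction with the Borel--Cantelli lemma. The recent extension to variable exponents by Zhang, Wu and Wu \cite{ZWW} follows the same scheme.

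We give a direct proof of the two main theorems of \cite{DLT}. The first is the averaged estimate.

\begin{theorem}\label{thm-average}
Fix $p>2$ and $\mu>0$. The noise $W$ can be chosen so that, for every mean-zero $u_0\in L^2(\T^d)$ and every $t\geq1$,
\begin{equation}\label{eq-average}
 \big(\E\|u(t)\|_{L^2}^2\big)^{1/2}\leq
 \frac{\|u_0\|_{L^2}}{\big(1+(p-2)\mu t\|u_0\|_{L^2}^{p-2}\big)^{1/(p-2)}} .
\end{equation}
\end{theorem}

The second holds along almost every path. We use the conventions $1/0=\infty$ and $e^{-\infty}=0$.

\begin{theorem}\label{thm-pathwise}
Fix $p>2$ and $\mu,q>0$. The noise $W$ can be chosen so that every nonzero mean-zero $u_0\in L^2(\T^d)$ admits a random variable $C\geq1$ with $\E\,C^q\leq e^{(p-2)\mu q/2}$ for which, almost surely,
\begin{equation}\label{eq-pathwise}
 \exp\bigg(-\frac1{\|u(t)\|_{L^2}^{p-2}}\bigg)\leq C\,e^{-(p-2)\mu t}\exp\bigg(-\frac1{\|u_0\|_{L^2}^{p-2}}\bigg)
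 \qquad\text{for all }t\geq0 .
\end{equation}
In particular, as soon as $(p-2)\mu t>\ln C$,
\begin{equation}\label{eq-pathwise2}
 \|u(t)\|_{L^2}\leq\frac{\|u_0\|_{L^2}}{\big(1+((p-2)\mu t-\ln C)\|u_0\|_{L^2}^{p-2}\big)^{1/(p-2)}} .
\end{equation}
\end{theorem}

These statements contain \cite[Theorems 1.1 and 1.2]{DLT}. There it is assumed in addition that $p<2d/(d-2)$, that $q<\ln2/(\mu(p-2)^2)$, and that $\|u_0\|_{L^2}\leq R$, with a noise depending on $R$. (Larger $q$ can be reached by changing the noise faster in time, as noted in \cite{DLT} and carried out in \cite{ZWW}.) Here one time-independent noise serves for both theorems. It may be taken from the class used in \cite{DLT}, or simply as a finite sum of shear flows.

The proof compares the two scalar processes
\[
 Y=\frac{1}{(p-2)\|u\|_{L^2}^{p-2}},\qquad r=\frac{\|\Pi u\|_{L^2}^2}{\|u\|_{L^2}^2},
\]
where $\Pi$ projects onto the eigenfunctions of $-\Delta$ with eigenvalue at most $2\mu$. The energy identity gives $Y'\geq2\mu(1-r)$, so $Y$ grows fast unless $r$ is close to $1$. On the other hand, a noise of intensity $\kappa$ damps $r$ at rate at least $2\kappa$. All other terms in the equation for $r$ are controlled by the increments of $Y$ and one random variable with exponential tail, uniformly in $\kappa$. For large $\kappa$ this yields $Y_t\geq Y_0+\mu(t-T)$ with a short random delay $T$. That inequality is Theorem \ref{thm-pathwise}, and Theorem \ref{thm-average} follows from it by Jensen's inequality.

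Several ingredients come from earlier work. The splitting into low and high modes is that of \cite{CKRZ}. The two conditions we impose on the noise, and the use of Bessel's inequality, come from \cite{Gal,FGLa}, and It\^o's formula for squared Fourier coefficients is used in \cite{Gal,LTZ}. Passing to $u/\|u\|_{L^2}$ is the Furstenberg--Khasminskii device from the theory of Lyapunov exponents; see \cite{ACW,HR}. The closest argument we know is due to Agresti, Butori and Luongo \cite{ABL}. For a Navier--Stokes model with linear dissipation, they apply It\^o's formula to an energy with different weights on low and high modes, and conclude by a maximal inequality. For \eqref{spde}, such a weighted energy has an It\^o correction of degree $2$ in $u$, which a dissipation of degree $p$ does not absorb when $u$ is small. The point of this note is that the pair $(Y,r)$ removes this mismatch: the It\^o correction of $r$ is bounded by a constant, while $Y'\geq1$.

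Section \ref{sec-prelim} contains notation and two elementary inequalities, and Section \ref{sec-noise} introduces the noise and the process $Y$. The main estimate and Theorem \ref{thm-average} are proved in Section \ref{sec-average}, and Theorem \ref{thm-pathwise} in Section \ref{sec-pathwise}. The appendix recalls why \eqref{spde} is well posed and satisfies \eqref{energy}.

\section{Preliminaries}\label{sec-prelim}

All functions are real. We write $\<f,g\>=\int_{\T^d}f\cdot g\,dx$ for scalar functions and for vector fields, and $H$ for the space of mean-zero functions in $L^2(\T^d)$. Let $\{e_l\}$ be the orthonormal basis of $H$ made of sines and cosines, with $-\Delta e_l=\lambda_le_l$. Since $\lambda_l\geq4\pi^2>1$ and $\T^d$ has volume one,
\begin{equation}\label{poincare}
 \|f\|_{L^2}\leq\|\nabla f\|_{L^2}\leq\|\nabla f\|_{L^p},\qquad f\in H\cap W^{1,p}(\T^d).
\end{equation}

The first lemma is a form of the classical exponential martingale inequality.

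\begin{lemma}\label{lem-mart}
Let $M$ be a continuous local martingale with $M_0=0$ and quadratic variation $[M]$. Then $S=\sup_{t\geq0}\big(M_t-\frac12[M]_t\big)\geq0$ satisfies $\E\,e^{S/2}\leq2$.
\end{lemma}

\begin{proof}
The process $\exp(M-\frac12[M])$ is a positive supermartingale starting at $1$, so the maximal inequality gives $\P(S>s)\leq e^{-s}$. Hence $\E\,e^{S/2}=1+\frac12\int_0^\infty e^{s/2}\,\P(S>s)\,ds\leq2$.
\end{proof}

The second turns exponential moments into negative moments without loss of a constant.

\begin{lemma}\label{lem-jensen}
Let $\gamma>1$, $y>0$, and let $Z$ be a random variable with values in $[1,\infty]$. If $\E\,e^{-\gamma Z}\leq e^{-\gamma y}$, then $\E\,Z^{1-\gamma}\leq y^{1-\gamma}$.
\end{lemma}

\begin{proof}
The function $\psi(s)=|\ln s|^{1-\gamma}$, with $\psi(0)=0$, is continuous and increasing on $[0,1)$. It is concave on $[0,e^{-\gamma}]$, because $\psi''(s)=(\gamma-1)s^{-2}|\ln s|^{-\gamma-1}(\gamma-|\ln s|)$. Jensen's inequality gives $\E\,\psi(e^{-\gamma Z})\leq\psi(\E\,e^{-\gamma Z})\leq\psi(e^{-\gamma y})$, which is the claim.
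\end{proof}

\section{Choice of noise and the normalized solution}\label{sec-noise}

\subsection{Choice of noise}

\begin{definition}
Let $W(t,x)=\sum_j\xi_j(x)B^j_t$ be a finite sum, where the $B^j$ are independent standard Brownian motions and the $\xi_j$ are smooth divergence free vector fields. We call $W$ admissible with intensity $\kappa>0$ if
\begin{align}
 \sum_j\xi_j(x)\otimes\xi_j(x)&=2\kappa I_d&&\text{for all }x\in\T^d,\label{N1}\\
 \sum_j\<\xi_j,F\>^2&\leq\|F\|_{L^2}^2&&\text{for all }F\in L^2(\T^d;\R^d).\label{N2}
\end{align}
\end{definition}

Such a noise exists for every integer $\kappa\geq1$. Let $a_1,\dots,a_d$ be the standard basis of $\R^d$, put $x_{d+1}=x_1$, and take the shear flows
\begin{equation}\label{shear}
 \sqrt2\cos(2\pi kx_{i+1})\,a_i,\qquad\sqrt2\sin(2\pi kx_{i+1})\,a_i,\qquad1\leq i\leq d,\quad1\leq k\leq\kappa .
\end{equation}
They satisfy \eqref{N1} since $\cos^2+\sin^2=1$. They are orthonormal, so \eqref{N2} is Bessel's inequality.

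\begin{remark}\rm
The noise of \cite[Section 3.1]{DLT} has radial coefficients $\{\theta_k\}_{k\in\Z^d\setminus\{0\}}$ with $\sum_k\theta_k^2=1$. Its real vector fields satisfy \eqref{N1} and are orthogonal, with squared norms $\frac{2d}{d-1}\kappa\theta_k^2$. It is therefore admissible if $\theta$ is finitely supported and $4\kappa\sup_k\theta_k^2\leq1$, for instance if $\theta$ is constant on a large ball and zero outside.
\end{remark}

Since $\div\,\xi_j=0$, condition \eqref{N1} shows that the Stratonovich corrector $\frac12\sum_j\xi_j\cdot\nabla(\xi_j\cdot\nabla u)$ equals $\kappa\Delta u$. As usual, \eqref{spde} is understood as the It\^o equation
\begin{equation}\label{ito}
 du=(\Delta_pu+\kappa\Delta u)\,dt+\sum_j\xi_j\cdot\nabla u\,dB^j .
\end{equation}
For $u_0\in H$ it has a unique variational solution, which is continuous in $H$ and satisfies \eqref{energy} almost surely; see Appendix \ref{app}. Apart from this, we only use the equations for the Fourier coefficients, obtained from \eqref{ito} by integration by parts:
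\begin{equation}\label{mode}
 d\<u,e_l\>=-\big\<|\nabla u|^{p-2}\nabla u+\kappa\nabla u,\nabla e_l\big\>\,dt-\sum_j\<\xi_j,u\nabla e_l\>\,dB^j .
\end{equation}

\subsection{The normalized solution}

Let $u_0\neq0$ and $\tau=\inf\{t\geq0:u(t)=0\}\in(0,\infty]$. For $t<\tau$ define
\[
 v(t)=\frac{u(t)}{\|u(t)\|_{L^2}},\qquad Y_t=\frac1{(p-2)\|u(t)\|_{L^2}^{p-2}} .
\]
By \eqref{energy}, $u$ vanishes on $[\tau,\infty)$, and there we set $Y_t=\infty$. We only seek lower bounds on $Y$, so we need not know whether $\tau$ is finite.

On $[0,\tau)$ the process $Y$ is locally absolutely continuous. By \eqref{energy} and the chain rule, $Y'=\|u\|_{L^2}^{-p}\|\nabla u\|_{L^p}^p$. Since $\|\nabla v\|_{L^p}\geq\|\nabla v\|_{L^2}\geq1$ by \eqref{poincare}, we have
\begin{equation}\label{Yprime}
 Y'=\|\nabla v\|_{L^p}^p\geq\|\nabla v\|_{L^2}^2\geq1\qquad\text{for a.e. }t<\tau .
\end{equation}
In particular $Y$ is nondecreasing and, whatever the initial datum,
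\begin{equation}\label{Ylower}
 Y_t\geq t\qquad\text{for all }t\geq0 .
\end{equation}

\section{Averaged dissipation enhancement}\label{sec-average}

Both theorems rest on the next proposition, which says that \eqref{baseline} holds with any prescribed $\mu$ after a random delay.

\begin{proposition}\label{prop-main}
For every $\mu>0$ there is a number $\kappa_0(\mu)$, depending only on $d,p,\mu$, with the following property. If $W$ is admissible with intensity $\kappa\geq\kappa_0(\mu)$ and $u_0\in H\setminus\{0\}$, then there is a random variable $T\geq0$ such that, almost surely,
\begin{equation}\label{delay}
 Y_t\geq Y_0+\mu(t-T)\qquad\text{for all }t\geq0,
\end{equation}
and
\begin{equation}\label{moment}
 \E\,e^{bT}\leq e^{b/2}\qquad\text{for }0\leq b\leq\kappa .
\end{equation}
\end{proposition}

Fix $\mu>0$, and let $\Pi$ be the orthogonal projection onto the span of the finitely many $e_l$ with $\lambda_l\leq2\mu$. For $t<\tau$ put $r_t=\|\Pi v(t)\|_{L^2}^2\in[0,1]$. We use the constants
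\[
 t_0=\frac14,\qquad K=\Big(\sum_{\lambda_l\leq2\mu}\|\nabla e_l\|_{L^\infty}^2\Big)^{1/2},\qquad A=\frac{8(1+K)}{p-2}+3K^2,
\]
none of which depends on the noise or on $u_0$. As $\|v\|_{L^2}=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{bernstein}
 \|\nabla\Pi v\|_{L^\infty}\leq K .
\end{equation}

\begin{lemma}\label{lem-low}
Let $W$ be admissible with intensity $\kappa$. There is a random variable $S\geq0$ with $\E\,e^{S/2}\leq2$ such that, almost surely,
\begin{equation}\label{low}
 2\kappa\int_{t_0}^tr_s\,ds\leq1+S+A\,(Y_t-Y_{t_0})\qquad\text{whenever }t_0\leq t<\tau .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mode} and It\^o's formula, the finite sum $\|\Pi u\|_{L^2}^2=\sum_{\lambda_l\leq2\mu}\<u,e_l\>^2$ satisfies
\begin{align*}
 d\|\Pi u\|_{L^2}^2={}&-2\big\<|\nabla u|^{p-2}\nabla u+\kappa\nabla u,\nabla\Pi u\big\>\,dt\\
 &+\sum_{\lambda_l\leq2\mu}\sum_j\<\xi_j,u\nabla e_l\>^2\,dt-2\sum_j\<\xi_j,u\nabla\Pi u\>\,dB^j .
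\end{align*}
By \eqref{energy}, $d\|u\|_{L^2}^{-2}=2\|u\|_{L^2}^{p-4}\,Y'\,dt$, with no martingale part. We apply the product rule to $r=\|\Pi u\|_{L^2}^2\,\|u\|_{L^2}^{-2}$ up to the first time that $\|u\|_{L^2}\leq1/n$, and let $n\to\infty$. On $[t_0,\tau)$ this gives
\begin{equation}\label{dr}
\begin{split}
 dr={}&-2\kappa\|\nabla\Pi v\|_{L^2}^2\,dt
 +2\|u\|_{L^2}^{p-2}\Big(rY'-\big\<|\nabla v|^{p-2}\nabla v,\nabla\Pi v\big\>\Big)\,dt\\
 &+\sum_{\lambda_l\leq2\mu}\sum_j\<\xi_j,v\nabla e_l\>^2\,dt+dM,
\end{split}
\end{equation}
where
\[
 M_t=-2\sum_j\int_0^t\mathbf 1_{\{t_0\leq s<\tau\}}\<\xi_j,v\nabla\Pi v\>\,dB^j_s,\qquad t\geq0 .
\]

We bound the four terms of \eqref{dr} in order. First, $\|\nabla\Pi v\|_{L^2}^2\geq r$ by \eqref{poincare}. Second, \eqref{Ylower} gives $\|u(t)\|_{L^2}^{p-2}\leq4/(p-2)$ for $t\geq t_0$, while \eqref{bernstein}, H\"older's inequality and $\|\nabla v\|_{L^p}\geq1$ give
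\[
 rY'-\big\<|\nabla v|^{p-2}\nabla v,\nabla\Pi v\big\>\leq Y'+K\|\nabla v\|_{L^p}^{p-1}\leq(1+K)Y' .
\]
Third, by \eqref{N2} the double sum is at most $\sum_{\lambda_l\leq2\mu}\|v\nabla e_l\|_{L^2}^2\leq K^2$. Fourth, \eqref{N2} and \eqref{bernstein} give $\sum_j\<\xi_j,v\nabla\Pi v\>^2\leq K^2$. Thus $M$ is a continuous martingale, and the variable $S$ of Lemma \ref{lem-mart} satisfies
\[
 M_t\leq S+\tfrac12[M]_t\leq S+2K^2(t-t_0),\qquad t\geq t_0 .
\]
Integrating \eqref{dr} over $[t_0,t]$, we obtain
\[
 2\kappa\int_{t_0}^tr_s\,ds\leq r_{t_0}-r_t+\frac{8(1+K)}{p-2}(Y_t-Y_{t_0})+3K^2(t-t_0)+S .
\]
Finally, $r_{t_0}-r_t\leq1$, and $t-t_0\leq Y_t-Y_{t_0}$ by \eqref{Yprime}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Set $\kappa_0(\mu)=\max\{5,\mu A\}$. The modes of $v$ with $\lambda_l>2\mu$ carry the energy $1-r$, so \eqref{Yprime} gives $Y'\geq\|\nabla v\|_{L^2}^2\geq2\mu(1-r)$. For $t_0\leq t<\tau$, we integrate this inequality and use \eqref{low} and $\mu A\leq\kappa$:
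\[
 2\mu(t-t_0)\leq Y_t-Y_{t_0}+2\mu\int_{t_0}^tr_s\,ds\leq2(Y_t-Y_{t_0})+\frac\mu\kappa(1+S).
\]
Since $Y_{t_0}\geq Y_0$, this proves \eqref{delay} for such $t$, with
\[
 T=t_0+\frac{1+S}{2\kappa}.
\]
For $t<t_0$, \eqref{delay} holds because $t<T$ and $Y_t\geq Y_0$. For $t\geq\tau$ it holds because $Y_t=\infty$.

As $\kappa\geq5$, we have $\E\,e^{\kappa T}\leq2e^{\kappa/4+1/2}\leq e^{\kappa/2}$. H\"older's inequality then gives \eqref{moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-average}]
Put $\gamma=p/(p-2)$ and take an admissible noise, such as \eqref{shear}, with intensity $\kappa\geq\max\{\kappa_0(2\mu),2\gamma\mu\}$. If $u_0=0$, then $u=0$ by \eqref{energy}. Otherwise we apply Proposition \ref{prop-main} with $2\mu$ in place of $\mu$ and $b=2\gamma\mu$. For $t\geq1$ it gives
\[
 \E\,e^{-\gamma Y_t}\leq e^{-\gamma(Y_0+2\mu t)}\,\E\,e^{2\gamma\mu T}\leq e^{-\gamma(Y_0+2\mu t-\mu)}\leq e^{-\gamma(Y_0+\mu t)} .
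\]
By \eqref{Ylower} we have $Y_t\geq1$, so Lemma \ref{lem-jensen} applies with $Z=Y_t$ and $y=Y_0+\mu t$. Since $1-\gamma=-2/(p-2)$, it yields
\[
 \E\|u(t)\|_{L^2}^2=\E\Big[\big((p-2)Y_t\big)^{-\frac2{p-2}}\Big]\leq\big(\|u_0\|_{L^2}^{2-p}+(p-2)\mu t\big)^{-\frac2{p-2}},
\]
which is \eqref{eq-average}.
\end{proof}

\section{Almost sure dissipation enhancement}\label{sec-pathwise}

The pathwise theorem is Proposition \ref{prop-main} written in terms of $u$.

\begin{proof}[Proof of Theorem \ref{thm-pathwise}]
Take an admissible noise with intensity $\kappa\geq\max\{\kappa_0(\mu),(p-2)\mu q\}$, and put $C=e^{(p-2)\mu T}$. The bound on $\E\,C^q$ is \eqref{moment} with $b=(p-2)\mu q$. Multiplied by $p-2$, inequality \eqref{delay} reads
\[
 \frac1{\|u(t)\|_{L^2}^{p-2}}\geq\frac1{\|u_0\|_{L^2}^{p-2}}+(p-2)\mu t-\ln C\qquad\text{for all }t\geq0 .
\]
Changing signs and exponentiating gives \eqref{eq-pathwise}. Solving for $\|u(t)\|_{L^2}$ gives \eqref{eq-pathwise2}.
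\end{proof}

\begin{remark}\rm
Each proof only asks for a lower bound on $\kappa$, so every admissible noise of large enough intensity satisfies both theorems. The bound is explicit. Since $\|\nabla e_l\|_{L^\infty}^2=2\lambda_l$, we have $K^2=O(\mu^{1+d/2})$, and hence $\kappa_0(\mu)=O(\mu^{2+d/2})$ as $\mu\to\infty$ with $d$ and $p$ fixed.
\end{remark}

\appendix

\section{Variational solutions}\label{app}

For completeness we check that \eqref{ito} falls under the standard theory of monotone SPDEs, as is also done in \cite{DLT}. We use the following special case of \cite[Theorems 4.2.4 and 4.2.5]{LR}.

\begin{theorem}
Let $V$ be a separable reflexive Banach space, continuously and densely embedded in a Hilbert space $H$. Let $G_j:V\to H$ be finitely many bounded linear maps, and let $\mathcal A:V\to V^*$. Suppose that there are $c_1,c_2>0$ such that, for all $f,g,h\in V$,
\begin{itemize}
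\item[\rm(H1)] $s\mapsto\<\mathcal A(f+sg),h\>$ is continuous on $\R$;
\item[\rm(H2)] $2\<\mathcal A(f)-\mathcal A(g),f-g\>+\sum_j\|G_j(f-g)\|_H^2\leq0$;
\item[\rm(H3)] $2\<\mathcal A(f),f\>+\sum_j\|G_jf\|_H^2\leq-c_1\|f\|_V^p$;
\item[\rm(H4)] $\|\mathcal A(f)\|_{V^*}\leq c_2(1+\|f\|_V^{p-1})$.
\end{itemize}
Then for each $u_0\in H$ there is a unique continuous adapted $H$-valued process $u$, with $\E\int_0^t\|u\|_V^p\,ds<\infty$ for all $t$, that solves $du=\mathcal A(u)\,dt+\sum_jG_ju\,dB^j$, $u(0)=u_0$, in $V^*$. Moreover,
\begin{equation}\label{itonorm}
 d\|u\|_H^2=\Big(2\<\mathcal A(u),u\>+\sum_j\|G_ju\|_H^2\Big)dt+2\sum_j\<u,G_ju\>\,dB^j .
\end{equation}
\end{theorem}

Take $H$ as in Section \ref{sec-prelim} and $V=H\cap W^{1,p}(\T^d)$ with norm $\|\nabla f\|_{L^p}$. Define
\[
 \<\mathcal A(f),g\>=-\big\<|\nabla f|^{p-2}\nabla f+\kappa\nabla f,\nabla g\big\>,\qquad G_jf=\xi_j\cdot\nabla f .
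\]
Since $\div\,\xi_j=0$, the function $G_jf$ has mean zero and $\<f,G_jf\>=0$. Condition (H1) follows from dominated convergence. H\"older's inequality gives $\|\mathcal A(f)\|_{V^*}\leq\|f\|_V^{p-1}+\kappa\|f\|_V$, hence (H4). By \eqref{N1} we have $\sum_j\|G_jf\|_H^2=2\kappa\|\nabla f\|_{L^2}^2$, so the terms containing $\kappa$ cancel in (H2) and (H3). Then (H2) holds because $z\mapsto|z|^{p-2}z$ is the gradient of a convex function, and the left side of (H3) equals $-2\|\nabla f\|_{L^p}^p$. Thus the theorem applies to \eqref{ito}, and \eqref{itonorm} reduces to the energy identity \eqref{energy}.

\end{document}
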